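\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{ipg}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\op}{^{\mathrm{o}}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Ext}{Ext}
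\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Cotorsion pairs, global dimension and model structures]{Lifting of cotorsion pairs, algebras of finite global dimension and model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift complete cotorsion pairs and model structures from an arbitrary bicomplete linear category to categories of linear functors. Over a perfect field, the index category may be any finite dimensional algebra of finite global dimension, or a transfinite gluing of such algebras. Linear Reedy categories are gluings of copies of the field. For finite dimensional algebras the result is optimal: projective model structures exist for all targets if and only if the global dimension is finite.
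\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A theorem of Kan puts a model structure on the diagrams of Reedy shape in a model category \cite[Ch.~15]{Hir}. Unlike the usual constructions of projective and injective model structures, it needs neither cofibrant generation nor smallness in the target. Dalezios and \v{S}\v{t}ov\'{\i}\v{c}ek proved a linear version. Let $\C$ be a linear Reedy category over a field $k$ and let $\M$ be a bicomplete $k$--linear abelian category. They show that a complete cotorsion pair $(\A,\B)$ in $\M$ induces a complete cotorsion pair $(\Phi(\A),\Psi(\B))$ in the category $\M^\C$ of $k$--linear functors, and that hereditary abelian model structures lift as well \cite[Thms.~6.2 and 7.2]{DS}. The classes $\Phi(\A)$ and $\Psi(\B)$ are defined by testing against the standard modules of $\C$. The finite shapes covered are the quasi-hereditary algebras with a triangular decomposition \cite{CDK}.

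In this paper we ask which shapes admit such a theorem. It turns out that neither a triangular decomposition nor quasi-heredity is needed. Call a finite dimensional algebra \textit{smooth} if it has finite projective dimension as a bimodule. Over a perfect field, or for a quiver with admissible relations, this just means finite global dimension. We replace the standard modules by a set $\X$ of left $\C$--modules and a set $\Y$ of right $\C$--modules, and prove the following.
\begin{itemize}
\item[-] Theorem~\ref{thm:criterion}: For an arbitrary small $k$--linear category $\C$, the resulting pair $(\Phi(\A),\Psi(\B))$ is always a cotorsion pair if and only if $\Tor_1^\C(\Y,\X)=0$ and the bimodule $\C$ is a summand of one filtered by bimodules $N\otimes N'$ with $N\in\X$, $N'\in\Y$. We then call $(\X,\Y)$ \textit{admissible}.
\item[-] Theorems~\ref{thm:stratified} and \ref{thm:model}: Let $\C$ be a smooth algebra, or more generally a category with a transfinite stratification by smooth algebras. Every choice of tilting modules on the strata gives a lifting to $\M^\C$ of all complete cotorsion pairs and all model structures. The model structure need not be hereditary, and $\M$ need not be abelian.
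\item[-] Theorem~\ref{thm:converse}: A finite dimensional algebra $\Lambda$ is smooth if and only if it has an admissible pair, if and only if the projective model structure on $\M^\Lambda$ exists for every bicomplete $k$--linear model category $\M$. The same holds for injective model structures.
\end{itemize}
The two theorems of \cite{DS} quoted above are special cases of the first two items, with all strata equal to $k$. The third item settles the question for finite dimensional algebras. Its proof produces a hereditary abelian model category $\M$ such that, for every finite group $G$ of order divisible by the characteristic of $k$, the category $\M^G$ has neither a projective nor an injective model structure. For infinite $\C$ we do not know whether \textit{every} admissible pair yields complete cotorsion pairs; see Remark~\ref{rem:open}.

The main difficulty is that a smooth algebra offers no degree function on which to run Kan's induction. We induct along the filtered bimodule instead. This produces two factorizations of a given morphism, one with a good first factor and one with a good second factor, together with a comparison map. A cancellation argument and an Eilenberg swindle then turn them into a single factorization.

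Section~\ref{sec:prelim} fixes notation. Admissible pairs are studied in Section~\ref{sec:admissible}, and the factorization argument is in Section~\ref{sec:fact}. We apply it to smooth algebras and their gluings in Section~\ref{sec:smooth}, and to model structures in Section~\ref{sec:model}. Section~\ref{sec:converse} proves the converse.

\smallskip

\textbf{Relation to earlier work.}
The results of \cite{DS} extend those of \cite{HJ,Oda} on rooted quivers. Di, Li and Liang \cite{DLL} treat generalized linear Reedy categories over a commutative ring $k$ and functors with values in $k$--modules. There, as in Shulman's bigluing construction \cite{Shul}, a cotorsion pair or model structure on each stratum is part of the input. Our contribution is to construct it for an arbitrary target. The passage from the strata to $\C$ in \S\ref{subsec:stratified} is Shulman's method, written in the calculus of Riehl and Verity \cite{RV}; when all strata are $k$, that method alone gives the model structure. For accessible model categories, projective and injective model structures exist for all shapes \cite{HKRS,Moser}. The lifting theorems of \cite{DLLTZ} for finite group actions assume cofibrant generation, and the completeness criteria of \cite{Pos,CQY} for ring and category extensions impose further conditions on the given cotorsion pair.

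Classes filtered by tensor products of modules are studied for finite dimensional algebras in \cite{HLXZ,LZ}. Proposition~\ref{prop:two} is a relative of the ghost lemma \cite{Chr,EFHO}. That approximations up to summands need not give actual approximations is shown in \cite{RW}. The cardinality argument in Section~\ref{sec:converse} is inspired by Lambek's fixed point lemma \cite{Lam}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $k$ is a field, $\otimes$ means $\otimes_k$ and $V^*$ is the dual of $V$. We fix a small $k$--linear category $\C$ and a bicomplete $k$--linear category $\M$, which is abelian only when we say so. An algebra is regarded as a category with one object.

\begin{ipg}\textbf{(Modules)}
\label{modules}
Left and right $\C$--modules are covariant and contravariant $k$--linear functors to vector spaces. For a left module $N$ and a right module $N'$, weighted colimits and limits give adjunctions
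\[
N\otimes-\colon\M\rightleftarrows\M^\C:\hom_\C(N,-),\qquad
N'\otimes_\C-\colon\M^\C\rightleftarrows\M:\hom(N',-).
\]
A bimodule $D$ gives an endofunctor $D\otimes_\C-$ of $\M^\C$. It is the identity for $D=\C$, and it is $N\otimes(N'\otimes_\C-)$ for $D=N\otimes N'$.

A \textit{presentation} of a module is a monomorphism $K\to P$, with $P$ projective, having that module as its cokernel; $K$ is then a \textit{syzygy}. Every monomorphism is a pushout of any presentation of its cokernel. Filtrations are continuous well-ordered chains of submodules. For a set $\Ss$ of modules, $\overline{\Ss}$ is the class of direct summands of $\Ss$--filtered modules. By adding complements to the factors one sees that $\overline{\Ss}$ is closed under filtrations. If $\overline{\Ss}$ contains the representable modules, then $(\overline{\Ss},\Ss^\perp)$ is a complete cotorsion pair \cite{ET,SS}.
\end{ipg}

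\begin{ipg}\textbf{(Lifting pairs)}
We write $l\pitchfork r$ if every commutative square $l\to r$ has a diagonal filler. A \textit{lifting pair} is a pair of classes of morphisms with $\LL={}^\pitchfork\R$ and $\R=\LL^\pitchfork$. The class $\LL$ is closed under pushouts, retracts, coproducts and transfinite compositions, and $\R$ has the dual properties. A lifting pair is a \textit{weak factorization system} if every morphism has the form $rl$ with $l\in\LL$, $r\in\R$. We do not require factorizations to be functorial.
\end{ipg}

\begin{ipg}\textbf{(Pushout products)}
For morphisms $a\colon A_0\to A_1$ and $b\colon B_0\to B_1$ we write
\[
a\pp b\colon (A_1\otimes B_0)\amalg_{A_0\otimes B_0}(A_0\otimes B_1)\longrightarrow A_1\otimes B_1,
\]
and $\pp_\C$ for the same construction with $\otimes_\C$. The dual constructions with $\hom$ and $\hom_\C$ are denoted $\langle-,-\rangle$ and $\langle-,-\rangle_\C$. We use three facts; for the first two see \cite[\S\S4--5]{RV}.
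\begin{itemize}
\item[(P1)] Pushout products are associative. Squares $n\pp l\to g$ correspond naturally to squares $l\to\langle n,g\rangle_\C$, and squares $m\pp_\C f\to r$ to squares $f\to\langle m,r\rangle$. Fillers correspond to fillers.
\item[(P2)] In each variable, the pushout product preserves pushouts, retracts and coproducts, and takes a transfinite composition to a transfinite composition of pushouts of the individual pushout products. The dual holds for $\langle-,-\rangle$. In particular, $v\pp\LL\subseteq\LL$ and $\langle v,\R\rangle\subseteq\R$ for every injective linear map $v$ and every lifting pair.
\item[(P3)] Let $n\colon K\to P$ and $m\colon K'\to P'$ be presentations of a left module $N$ and a right module $N'$. Then $n\pp m$ is a presentation of the bimodule $N\otimes N'$, and the linear map $m\pp_\C n$ has kernel $\Tor_1^\C(N',N)$.
\end{itemize}
For the last claim, note that $K'\otimes_\C P$ embeds into the source and the target of $m\pp_\C n$, and the map induced on the quotients is $N'\otimes_\C n$.
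\end{ipg}

\begin{ipg}\textbf{(Cotorsion pairs)}
\label{cotorsion}
Let $\M$ be abelian. We follow the terminology of \cite[\S2]{DS}, where the following facts are collected. Write $\Mono(\A)$ for the monomorphisms with cokernel in $\A$ and $\Epi(\B)$ for the epimorphisms with kernel in $\B$. If $\Ext^1(\A,\B)=0$, then $\Mono(\A)\pitchfork\Epi(\B)$. An object $X$ lies in ${}^\perp\B$ if and only if $(0\to X)\pitchfork\Epi(\B)$, and dually.

Let $(\A,\B)$ be a cotorsion pair with $\A$ generating and $\B$ cogenerating. A morphism in ${}^\pitchfork\Epi(\B)$ is then monic, as one sees by embedding its source into an object of $\B$. It follows that $(\Mono(\A),\Epi(\B))$ is a lifting pair. It is a weak factorization system if and only if $(\A,\B)$ is complete. The pair $(\A,\B)$ is hereditary if and only if $\A$ is closed under kernels of epimorphisms. A model structure is \textit{abelian} if both of its weak factorization systems come from cotorsion pairs. It is then described by the \textit{Hovey triple} of its cofibrant, trivial and fibrant objects \cite{Hovey}.
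\end{ipg}

\begin{ipg}\textbf{(Smooth algebras and tilting modules)}
A finite dimensional algebra $\Lambda$ is \textit{smooth} if it has finite projective dimension over $\Lambda^e=\Lambda\otimes\Lambda\op$. This property is invariant under field extensions. It holds if and only if $\Lambda$ has finite global dimension and $\Lambda/\rad\Lambda$ is separable \cite{Eil}.

A finite dimensional module $T$ over a smooth algebra is \textit{tilting} if $\Ext^{>0}_\Lambda(T,T)=0$ and the thick subcategory $\thick(T)$ is all of $D^b(\operatorname{mod}\Lambda)$. The right module $T^*$ is then tilting too. Examples are $\Lambda$ and $\Lambda^*$. The next lemma is well known, cf.~\cite{AR}.
\end{ipg}

\begin{lemma}
\label{lem:coresolution}
Let $U$ and $N$ be finite dimensional modules over a finite dimensional algebra, with $\Ext^{>0}(U,U)=0=\Ext^{>0}(N,U)$ and $N\in\thick(U)$. Then there is an exact sequence $0\to N\to U^0\to\cdots\to U^r\to0$ with all $U^i\in\add U$.
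\end{lemma}

\begin{proof}
The homotopy category $K^b(\add U)$ embeds fully faithfully in the derived category, with image $\thick(U)$ \cite[Ch.~III]{Hap}. So $N$ is isomorphic there to a bounded complex $U^\bullet$ over $\add U$. Suppose that its first non-zero term is $U^{-j}$ with $j>0$. The projection $U^\bullet\to U^{-j}[j]$ is null-homotopic because $\Ext^j(N,U^{-j})=0$. Hence the differential leaving $U^{-j}$ is a split monomorphism, and $U^{-j}$ can be cancelled. After finitely many steps $U^\bullet$ lies in non-negative degrees.
\end{proof}

\section{Admissible pairs and cotorsion pairs}
\label{sec:admissible}

\begin{definition}
A \textit{test pair} for $\C$ consists of a set $\X$ of left modules and a set $\Y$ of right modules such that $\overline\X$ and $\overline\Y$ contain the representable modules. For a lifting pair $(\LL,\R)$ in $\M$ we define classes of morphisms in $\M^\C$ by
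\begin{align*}
\Phi(\LL)&=\{f\mid m\pp_\C f\in\LL\text{ for all }m\in\Mono(\Y)\},\\
\Psi(\R)&=\{g\mid \langle n,g\rangle_\C\in\R\text{ for all }n\in\Mono(\X)\}.
\end{align*}
\end{definition}

By (P2) it suffices to test one presentation of each module in $\Y$ or $\X$, and the conditions then hold for all of $\Mono(\overline\Y)$ or $\Mono(\overline\X)$. In particular, $N'\otimes_\C f\in\LL$ for $f\in\Phi(\LL)$ and $N'\in\overline\Y$. Thus morphisms in $\Phi(\LL)$ are objectwise in $\LL$, and likewise for $\Psi(\R)$. By (P1),
\begin{equation}
\label{eq:generators}
\Phi(\LL)={}^\pitchfork\langle\Mono(\Y),\R\rangle,\qquad \Psi(\R)=(\Mono(\X)\pp\LL)^\pitchfork .
\end{equation}

If $(\LL,\R)=(\Mono(\A),\Epi(\B))$ as in \S\ref{cotorsion}, let $\Phi(\A)$ be the class of those $X$ with $0\to X$ in $\Phi(\LL)$, and define $\Psi(\B)$ dually. In terms of the functors $\tor$ and $\ext$ derived in the module variable,
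\begin{align*}
\Phi(\A)&=\{X\mid N'\otimes_\C X\in\A\text{ and }\tor_1^\C(N',X)=0\text{ for all }N'\in\Y\},\\
\Psi(\B)&=\{X\mid \hom_\C(N,X)\in\B\text{ and }\ext^1_\C(N,X)=0\text{ for all }N\in\X\}.
\end{align*}
For the standard modules of a linear Reedy category these are the classes of \cite[Def.~6.1]{DS}.

\begin{definition}
A test pair is \textit{admissible} if the following hold:
\begin{itemize}
\item[(A1)] $\Tor_1^\C(N',N)=0$ for all $N'\in\Y$ and $N\in\X$.
\item[(A2)] The bimodule $\C$ is a direct summand of a bimodule $D$ with a filtration $(D_\alpha)_{\alpha\le\kappa}$ such that $D_{\alpha+1}/D_\alpha\cong N_\alpha\otimes N'_\alpha$, where $N_\alpha\in\X$ and $N'_\alpha\in\Y$.
\end{itemize}
\end{definition}

Note that (A2) already implies the requirement on representable modules.

\begin{theorem}
\label{thm:criterion}
The following are equivalent for a test pair $(\X,\Y)$:
\begin{itemize}
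\item[(i)] It is admissible.
\item[(ii)] For every $\M$ and every lifting pair $(\LL,\R)$ in $\M$, the pair $(\Phi(\LL),\Psi(\R))$ is a lifting pair.
\item[(iii)] For every abelian $\M$ and every complete cotorsion pair $(\A,\B)$ in $\M$, the pair $(\Phi(\A),\Psi(\B))$ is a cotorsion pair.
\end{itemize}
If these hold and $(\A,\B)$ is any cotorsion pair with $\A$ generating and $\B$ cogenerating, then $(\Phi(\A),\Psi(\B))$ is a cotorsion pair with the same two properties. It is hereditary if $(\A,\B)$ is.
\end{theorem}

We prepare the proof with three lemmas.

\begin{lemma}
\label{lem:lifting}
Let $(\LL,\R)$ be a lifting pair in $\M$.
\begin{itemize}
\item[(i)] If \textup{(A2)} holds, then $\Phi(\LL)\pitchfork\Psi(\R)$.
\item[(ii)] If \textup{(A1)} holds, then $\Mono(\X)\pp\LL\subseteq\Phi(\LL)$ and $\langle\Mono(\Y),\R\rangle\subseteq\Psi(\R)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $f\in\Phi(\LL)$ and $g\in\Psi(\R)$. By (P3), the inclusion $D_\alpha\to D_{\alpha+1}$ is a pushout of $n\pp m$ for presentations $n$ of $N_\alpha$ and $m$ of $N'_\alpha$. The morphism $(n\pp m)\pp_\C f=n\pp(m\pp_\C f)$ lifts against $g$ by \eqref{eq:generators}. By (P2) so does $(0\to D)\pp_\C f=D\otimes_\C f$, and hence so does its retract $f$.

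(ii) For $n\in\Mono(\X)$ and $m\in\Mono(\Y)$, the linear map $v=m\pp_\C n$ is injective by (P2) and (P3). Hence $m\pp_\C(n\pp l)=v\pp l\in\LL$ for $l\in\LL$, and $\langle n,\langle m,r\rangle\rangle_\C=\langle v,r\rangle\in\R$ for $r\in\R$.
\end{proof}

\begin{lemma}
\label{lem:abelian}
For a test pair and a cotorsion pair $(\A,\B)$ with $\A$ generating and $\B$ cogenerating, we have $\Phi(\Mono(\A))=\Mono(\Phi(\A))$ and $\Psi(\Epi(\B))=\Epi(\Psi(\B))$.
\end{lemma}

\begin{proof}
A morphism in $\Phi(\Mono(\A))$ is objectwise monic, and its cokernel is in $\Phi(\A)$ by closure under pushouts. Conversely, let $f\colon X\to Y$ be monic with cokernel $Z\in\Phi(\A)$, and let $m\colon K'\to P'$ present a module in $\Y$. Since $Z$ is objectwise in $\A$, the morphism $f$ is objectwise in $\Mono(\A)$. So $P'\otimes_\C f$, a retract of a coproduct of components of $f$, is monic. Thus $P'\otimes_\C X$ embeds into the source and the target of $m\pp_\C f$, and the morphism induced on the quotients is $m\otimes_\C Z\in\Mono(\A)$. Therefore $m\pp_\C f\in\Mono(\A)$. The second equality is dual.
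\end{proof}

\begin{lemma}
\label{lem:syzygy}
For an admissible pair, $\overline\X$ and $\overline\Y$ are closed under syzygies, and $\Tor^\C_{>0}(\overline\Y,\overline\X)=0$.
\end{lemma}

\begin{proof}
Condition (A1) passes to filtrations and summands. Let $K'\to P'$ present $N'\in\overline\Y$. Each $D_\alpha$ is $\X$--filtered as a left module, so $\Tor_1^\C(N',D_\alpha)=0$. Hence the composite $K'\otimes_\C D_\alpha\to P'\otimes_\C D_\alpha\to P'\otimes_\C D_{\alpha+1}$ is injective, and so is $K'\otimes_\C D_\alpha\to K'\otimes_\C D_{\alpha+1}$. The cokernel $(K'\otimes_\C N_\alpha)\otimes N'_\alpha$ is a sum of copies of $N'_\alpha$. Thus $K'\otimes_\C D$ is $\Y$--filtered, and its summand $K'$ lies in $\overline\Y$. The case of $\overline\X$ is symmetric, and dimension shifting gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(i)$\Rightarrow$(ii) follows from Lemma~\ref{lem:lifting} and \eqref{eq:generators}.

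Assume (ii), and let $(\A,\B)$ be a cotorsion pair with $\A$ generating and $\B$ cogenerating. By Lemma~\ref{lem:abelian}, $(\Mono(\Phi(\A)),\Epi(\Psi(\B)))$ is a lifting pair. So $(\Phi(\A),\Psi(\B))$ is a cotorsion pair by \S\ref{cotorsion}, and in particular (iii) holds. For $A\in\A$ the object $\C(c,-)\otimes A$ lies in ${}^\perp\Psi(\B)=\Phi(\A)$. Every object of $\M^\C$ is a quotient of a coproduct of such objects, so $\Phi(\A)$ is generating. Dually, $\Psi(\B)$ is cogenerating.

(iii)$\Rightarrow$(i). First take for $\M$ the vector spaces, with $\A=\B=\M$. Then $\Psi(\B)=\X^\perp$, so $\X\subseteq\Phi(\A)$. This is (A1). Next take for $\M$ the right $\C$--modules, with $(\A,\B)=(\overline\Y,\Y^\perp)$. Now $\M^\C$ is the category of bimodules, and clearly $\C\in\Phi(\A)$. Put $\Ss=\{N\otimes N'\mid N\in\X,\,N'\in\Y\}$. By (P1) and (P3) we have $\Psi(\B)=\Ss^\perp$. As $\overline\Ss$ contains the representable bimodules, \S\ref{modules} gives $\C\in{}^\perp(\Ss^\perp)=\overline\Ss$. This is (A2).

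Finally, let $(\A,\B)$ be hereditary and let $0\to X\to Y\to Z\to0$ be exact with $Y,Z\in\Phi(\A)$. Let $m\colon K'\to P'$ present $N'\in\Y$. We have $X\to Y$ in $\Phi(\Mono(\A))$ by Lemma~\ref{lem:abelian} and $K',P'\in\overline\Y$ by Lemma~\ref{lem:syzygy}. So the sequence stays exact under $K'\otimes_\C-$ and $P'\otimes_\C-$. By the Snake Lemma, $m\otimes_\C X$ is monic and $0\to N'\otimes_\C X\to N'\otimes_\C Y\to N'\otimes_\C Z\to0$ is exact. Hence $X\in\Phi(\A)$.
\end{proof}

\section{Factorizations}
\label{sec:fact}

In this section $(\X,\Y)$ is admissible and $(\LL,\R)$ is a weak factorization system in $\M$. We abbreviate $\Phi=\Phi(\LL)$ and $\Psi=\Psi(\R)$. An object $E$ is \textit{cofibrant} if $0\to E$ is in $\Phi$, and \textit{fibrant} if $E\to0$ is in $\Psi$. A morphism is \textit{factorizable} if it is a morphism in $\Phi$ followed by one in $\Psi$.

\begin{theorem}
\label{thm:factorization}
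Suppose that $E\to0$ is factorizable for every cofibrant $E$. Then $(\Phi,\Psi)$ is a weak factorization system.
\end{theorem}

The first step does not use the hypothesis on cofibrant objects.

\begin{proposition}
\label{prop:two}
Every morphism $f\colon X\to Y$ in $\M^\C$ has factorizations
\[
X\xrightarrow{\,i\,}S\xrightarrow{\,s\,}Y\qquad\text{and}\qquad X\xrightarrow{\,t\,}Q\xrightarrow{\,p\,}Y
\]
with $i\in\Phi$ and $p\in\Psi$, for which there is $d\colon Q\to S$ with $dt=i$ and $sd=p$.
\end{proposition}

\begin{proof}
Take $D$ as in (A2), with maps $\sigma\colon\C\to D$ and $\pi\colon D\to\C$ such that $\pi\sigma=1$. We also write $\pi$ for the induced morphisms $D_\alpha\otimes_\C Z\to Z$. For $\alpha\le\kappa$ we construct factorizations $f=s_\alpha i_\alpha$ through $S_\alpha$ and $f=p_\alpha t_\alpha$ through $Q_\alpha$, and morphisms $d_\alpha\colon D_\alpha\otimes_\C Q_\alpha\to S_\alpha$, with these properties:
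\begin{itemize}
\item[(a)] The $S_\alpha$ form a continuous direct system and the $Q_\alpha$ a continuous inverse system, both under $X$ and over $Y$. Moreover $S_0=X$, $Q_0=Y$, each $S_\alpha\to S_{\alpha+1}$ is in $\Phi$ and each $Q_{\alpha+1}\to Q_\alpha$ is in $\Psi$.
\item[(b)] $d_\alpha\circ(D_\alpha\otimes_\C t_\alpha)=i_\alpha\pi$ and $s_\alpha d_\alpha=p_\alpha\pi$.
\item[(c)] For $\beta<\alpha$, the two morphisms $D_\beta\otimes_\C Q_\alpha\to S_\alpha$ induced by $d_\beta$ and $d_\alpha$ agree.
\end{itemize}
We start with $d_0=0$. At a limit ordinal, (a) prescribes $S_\alpha$ and $Q_\alpha$. Then (c) defines $d_\alpha$, because $D_\alpha\otimes_\C Q_\alpha$ is the colimit of the $D_\beta\otimes_\C Q_\alpha$, and (b) is inherited.

For the successor step we drop the index $\alpha$ from the morphisms. The inclusion $\nu\colon D_\alpha\to D_{\alpha+1}$ is a pushout of $n\pp m$, for presentations $n$ of $N_\alpha$ and $m$ of $N'_\alpha$. By (b), the morphisms $(d,i\pi)$ and $p\pi$ form a square $\nu\pp_\C t\to s$. Restricting it to $(n\pp m)\pp_\C t$ and applying (P1), we obtain a square in $\M$
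\[
(\theta_0,\theta_1)\colon a\longrightarrow b,\qquad\text{where } a=m\pp_\C t\text{ and }b=\langle n,s\rangle_\C .
\]
Factor $b=rl$ with $l\in\LL$ and $r\in\R$, through an object $H$. This gives squares $(1,r)\colon l\to b$ and $(l\theta_0,\theta_1)\colon a\to r$, whose adjoints are squares
\[
n\pp l\longrightarrow s\qquad\text{and}\qquad t\longrightarrow\langle m,r\rangle .
\]
Let $S_\alpha\to S_{\alpha+1}$ be the pushout of $n\pp l$ along the morphism of sources in the first square. Let $Q_{\alpha+1}\to Q_\alpha$ be the pullback of $\langle m,r\rangle$ along the morphism of targets in the second. These lie in $\Phi$ and $\Psi$ by Lemma~\ref{lem:lifting}(ii). The squares induce $s^+\colon S_{\alpha+1}\to Y$ and $t^+\colon X\to Q_{\alpha+1}$. Put $a^+=m\pp_\C t^+$ and $b^+=\langle n,s^+\rangle_\C$.

By construction, the composite squares $n\pp l\to s\to s^+$ and $t^+\to t\to\langle m,r\rangle$ have fillers. By (P1), the square $l\to b\to b^+$ has a filler $e$ with source $H$, and $a^+\to a\to r$ has a filler $e'$ with target $H$. Write $(\xi_0,\xi_1)\colon a^+\to a$ and $(\zeta_0,\zeta_1)\colon b\to b^+$ for the comparison squares. Then
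\[
ee'a^+=el\theta_0\xi_0=\zeta_0\theta_0\xi_0,\qquad b^+ee'=\zeta_1re'=\zeta_1\theta_1\xi_1,
\]
so $ee'$ is a filler of $a^+\to a\to b\to b^+$. Since $\nu\pp_\C t^+$ is a pushout of $n\pp a^+$, it follows that
\[
\nu\pp_\C t^+\longrightarrow\nu\pp_\C t\longrightarrow s\longrightarrow s^+
\]
has a filler $d_{\alpha+1}$. The commutativity of its two triangles gives (b) and (c).

At the end, take the two factorizations with index $\kappa$ and $d=d_\kappa\circ(\sigma\otimes_\C Q_\kappa)$. The required identities follow from (b) and $\pi\sigma=1$.
\end{proof}

For $f\colon X\to Y$ and an object $E$, we write $(f,0)$ for the morphism $X\oplus E\to Y$.

\begin{lemma}
\label{lem:stable}
Under the hypothesis of Theorem~\ref{thm:factorization}, for every $f\colon X\to Y$ there is an object $S'$ such that $(f,0)\colon X\oplus S'\to Y$ is factorizable.
\end{lemma}

\begin{proof}
Use the notation of Proposition~\ref{prop:two}. As $i\pitchfork p$, there is $u\colon S\to Q$ with $ui=t$ and $pu=s$. Let $q\colon S\to E$ be the cokernel of $i$; the object $E$ is cofibrant. From $(1-du)i=0$ we get $1-du=hq$ for some $h\colon E\to S$. Since $shq=s-pu=0$, we have $sh=0$.

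Now $\binom{u}{q}\colon S\to Q\oplus E$ has the left inverse $(d,h)$. So $S\oplus S'\cong Q\oplus E$ with $S'=\ker(d,h)$. Under this isomorphism $(s,0)$ corresponds to $s\circ(d,h)=(p,0)$. Choose $w\colon E\to W$ in $\Phi$ with $W$ fibrant. Then
\[
X\oplus S'\xrightarrow{i\oplus1}S\oplus S'\cong Q\oplus E\xrightarrow{1\oplus w}Q\oplus W\xrightarrow{(p,0)}Y
\]
has composite $(f,0)$. The last morphism is in $\Psi$ and the others are in $\Phi$.
\end{proof}

\begin{lemma}
\label{lem:cancel}
Under the hypothesis of Theorem~\ref{thm:factorization}, if $(f,0)\colon X\oplus E\to Y$ and $E\to0$ are factorizable, then so is $f$.
\end{lemma}

\begin{proof}
Write $(f,0)=gj$ with $j\colon X\oplus E\to Z$ in $\Phi$ and $g\in\Psi$.

Assume first that $E$ is fibrant. The projection $X\oplus E\to E$ then extends along $j$ to some $\rho\colon Z\to E$. Hence $Z\cong\ker\rho\oplus E$, with $j=j'\oplus1_E$ and $g=(g',0)$. The morphisms $j'$ and $g'$ are retracts of $j$ and $g$, and $f=g'j'$.

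In general, choose $e\colon E\to B$ in $\Phi$ with $B$ fibrant. As $e\pitchfork g$, there is $v\colon B\to Z$ with $ve=j|_E$ and $gv=0$. Let $j_1\colon X\oplus B\to Z_1=Z\amalg_EB$ be the pushout of $j$ along $1\oplus e$. The morphism $Z\to Z_1$ has the retraction $(1,v)$ and the cokernel $\coker e$. So $Z_1\cong Z\oplus\coker e$, with first projection $(1,v)$. Since $\coker e$ is cofibrant, there is $w\colon\coker e\to W$ in $\Phi$ with $W$ fibrant. Then
\[
X\oplus B\xrightarrow{\,j_1\,}Z\oplus\coker e\xrightarrow{1\oplus w}Z\oplus W\xrightarrow{(g,0)}Y
\]
shows that $(f,0)\colon X\oplus B\to Y$ is factorizable. The first case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factorization}]
Let $X\in\M^\C$. By Lemma~\ref{lem:stable} there is an object $E=X^{(\mathbb N)}\oplus S'$ with $E\to0$ factorizable. Since $X\oplus E\cong E$, Lemma~\ref{lem:cancel} shows that $X\to0$ is factorizable. As this holds for all objects, the same two lemmas show that every morphism is factorizable. The pair $(\Phi,\Psi)$ is a lifting pair by Theorem~\ref{thm:criterion}.
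\end{proof}

\section{Smooth algebras and stratified categories}
\label{sec:smooth}

\subsection{Smooth algebras}

Let $\Lambda$ be a smooth algebra and $T$ a tilting module. Let $\X_T$ consist of the finite dimensional left modules $N$ with $\Ext^{>0}_\Lambda(N,T)=0$. Let $\Y_T$ consist of the finite dimensional right modules $N'$ with $\Tor_{>0}^\Lambda(N',T)=0$, or equivalently $\Ext^{>0}(N',T^*)=0$. We take both up to isomorphism. They contain $\Lambda$ and are closed under finite dimensional syzygies, and we have $T\in\X_T$ and $T^*\in\Y_T$.

\begin{theorem}
\label{thm:smooth}
The pair $(\X_T,\Y_T)$ is admissible, and $(\Phi(\LL),\Psi(\R))$ is a weak factorization system in $\M^\Lambda$ for every weak factorization system $(\LL,\R)$ in $\M$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:coresolution}, each $N\in\X_T$ has a finite coresolution by $\add T$. Dimension shifting along it gives (A1).

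For (A2), consider the bimodule $U=T\otimes T^*=\Hom_k(T,T)$. The K\"unneth formula gives $\Ext^{>0}_{\Lambda^e}(U,U)=0$, and $\Ext^i_{\Lambda^e}(\Lambda,U)\cong\Ext^i_\Lambda(T,T)=0$ for $i>0$; see \cite[Chs.~IX and XI]{CE}. Since $T$ and $T^*$ are tilting, $\Lambda\otimes\Lambda\in\thick(U)$, and so $\Lambda\in\thick(U)$ by smoothness. By Lemma~\ref{lem:coresolution}, the bimodule $\Lambda$ has a finite coresolution by $\add U$.

Let $\mathcal D$ be the class of summands of bimodules with a finite filtration by bimodules $N\otimes N'$, where $N\in\X_T$ and $N'\in\Y_T$. It contains $\add U$ and the finitely generated projective bimodules, and it is closed under extensions. In the notation of (P3), the source of $n\pp m$ is an extension of $N\otimes K'$ by $K\otimes P'$. So $\mathcal D$ is closed under finite dimensional syzygies, by the Horseshoe and Schanuel Lemmas. If $0\to B_0\to B_1\to B_2\to0$ is exact and $P\to B_2$ is a projective cover, then $B_0\oplus P$ is an extension of $B_1$ by a syzygy of $B_2$. Hence $\mathcal D$ is closed under kernels of epimorphisms, and the coresolution shows that $\Lambda\in\mathcal D$.

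It remains to check the hypothesis of Theorem~\ref{thm:factorization}. Let $\eta\colon\Lambda\to U$ be the action map. We claim that $m\pp_\Lambda\eta\in\Mono(\Y_T)$ for every finite dimensional presentation $m\colon K'\to P'$ of a module $N'\in\Y_T$. As $\Tor_1^\Lambda(N',T)=0$, the module $K'\otimes_\Lambda U$ embeds into the source and the target of $m\pp_\Lambda\eta$. The map induced on the quotients is
\[
N'\otimes_\Lambda\eta\colon N'\longrightarrow\Hom_k(T,N'\otimes_\Lambda T),
\]
the unit of the tensor-hom adjunction. Its target is in $\add T^*$, and every map $N'\to T^*=\Hom_k(T,k)$ factors through it. It is injective, because $N'$ embeds into a module in $\add T^*$ by Lemma~\ref{lem:coresolution}. The long exact sequence for $\Hom(-,T^*)$ now shows that its cokernel is in $\Y_T$. This proves the claim.

Let $E\in\M^\Lambda$ be cofibrant. By the claim, $m\pp_\Lambda(\eta\otimes_\Lambda E)=(m\pp_\Lambda\eta)\pp_\Lambda(0\to E)$ lies in $\LL$. Thus $\eta\otimes_\Lambda E\in\Phi(\LL)$. Choose $l\colon T^*\otimes_\Lambda E\to W$ in $\LL$ with $W\to0$ in $\R$, and consider
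\[
E\xrightarrow{\eta\otimes_\Lambda E}T\otimes(T^*\otimes_\Lambda E)\xrightarrow{T\otimes l}T\otimes W\cong\hom(T^*,W).
\]
The isomorphism holds because $T$ is finite dimensional. By Lemma~\ref{lem:lifting}(ii), $T\otimes l$ is in $\Phi(\LL)$ and $\hom(T^*,W)$ is fibrant. So $E\to0$ is factorizable.
\end{proof}

\begin{remark}
\label{rem:proj-inj}
A finite dimensional module $N$ of finite projective dimension with $\Ext^{>0}(N,\Lambda)=0$ is projective. So for $T=\Lambda$ the class $\Psi(\R)$ consists of all morphisms whose underlying morphism is in $\R$. Likewise, for $T=\Lambda^*$ the class $\Phi(\LL)$ consists of all morphisms whose underlying morphism is in $\LL$.
\end{remark}

\begin{example}
Let $\Lambda$ be the cyclic Nakayama algebra whose indecomposable projectives $P_1,P_2,P_3$ have composition series $(1,2,3,1)$, $(2,3,1,2)$, $(3,1,2)$; cf.~\cite{DR}. The simple modules have projective dimensions $3$, $1$, $4$, so Theorem~\ref{thm:smooth} applies. Only $P_3$ has endomorphism ring $k$, and its trace in $P_1$ is not projective. Hence $\Lambda$ is not quasi-hereditary, and is not Morita equivalent to a Reedy algebra.
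\end{example}

\subsection{Stratified categories}
\label{subsec:stratified}

Suppose that the objects of $\C$ are listed as $c_\alpha$ for $\alpha<\lambda$. Let $\C_{<\alpha}$ be the full subcategory on the $c_\beta$ with $\beta<\alpha$, and let $\I_\alpha$ be the ideal generated by their identities. Put
\[
\Delta_\alpha=(\C/\I_\alpha)(c_\alpha,-),\qquad \Delta^\alpha=(\C/\I_\alpha)(-,c_\alpha),\qquad \Lambda_\alpha=(\C/\I_\alpha)(c_\alpha,c_\alpha).
\]

\begin{definition}
We call $\C$ \textit{smoothly stratified} if the following hold for all $\alpha<\lambda$:
\begin{itemize}
\item[(S1)] The algebra $\Lambda_\alpha$ is finite dimensional and smooth, and the algebra map $\C(c_\alpha,c_\alpha)\to\Lambda_\alpha$ has a section, which we fix.
\item[(S2)] For all objects $d$, the $\Lambda_\alpha$--modules $\Delta_\alpha(d)$ and $\Delta^\alpha(d)$ are projective.
\item[(S3)] Composition induces an isomorphism $\Delta_\alpha\otimes_{\Lambda_\alpha}\Delta^\alpha\to\I_{\alpha+1}/\I_\alpha$.
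\end{itemize}
\end{definition}

\begin{example}
\label{ex:Reedy}
A smooth algebra is smoothly stratified, with $\lambda=1$. Next let $\C$ be a linear Reedy category, and well-order its objects compatibly with the degree. The Reedy decomposition gives
\[
\I_\alpha(c,d)=\bigoplus_{\beta<\alpha}\C^+(c_\beta,d)\otimes\C^-(c,c_\beta).
\]
So $\C$ is smoothly stratified with $\Lambda_\alpha=k$, and $\Delta_\alpha$, $\Delta^\alpha$ are the standard modules of \cite{DS}. The same argument applies to a generalized linear Reedy category over $k$ in the sense of \cite{DLL}, provided that its local algebras are finite dimensional and smooth, $\C^+$ is right projective over them and $\C^-$ is left projective over them.
\end{example}

Given tilting modules $T_\alpha$ over the algebras $\Lambda_\alpha$, we put
\begin{equation}
\label{eq:pair}
\begin{split}
\X&=\{\Delta_\alpha\otimes_{\Lambda_\alpha}N\mid\alpha<\lambda,\ N\in\X_{T_\alpha}\},\\
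\Y&=\{N'\otimes_{\Lambda_\alpha}\Delta^\alpha\mid\alpha<\lambda,\ N'\in\Y_{T_\alpha}\}.
\end{split}
\end{equation}

\begin{theorem}
\label{thm:stratified}
Let $\C$ be smoothly stratified. Then the pair \eqref{eq:pair} is admissible, and $(\Phi(\LL),\Psi(\R))$ is a weak factorization system in $\M^\C$ for every weak factorization system $(\LL,\R)$ in $\M$. If $\M$ is abelian and $(\A,\B)$ is a complete cotorsion pair, then $(\Phi(\A),\Psi(\B))$ is a complete cotorsion pair, which is hereditary if $(\A,\B)$ is.
\end{theorem}

\begin{lemma}
\label{lem:ideal}
For all $\alpha$ and all objects $c,d$, composition induces an isomorphism $\C(-,d)\otimes_{\C_{<\alpha}}\C(c,-)\to\I_\alpha(c,d)$.
\end{lemma}

\begin{proof}
For $\beta\le\alpha$, let $H_\beta$ be the subspace of the tensor product spanned by the tensors over objects of $\C_{<\beta}$. Composition maps $H_\beta$ into $\I_\beta(c,d)$. The space $H_{\beta+1}/H_\beta$ is a quotient of $\Delta_\beta(d)\otimes_{\Lambda_\beta}\Delta^\beta(c)$, so by (S3) it maps bijectively onto $(\I_{\beta+1}/\I_\beta)(c,d)$. The claim follows by induction on $\beta$.
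\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stratified}]
The functor $\Delta_\alpha\otimes_{\Lambda_\alpha}-\otimes_{\Lambda_\alpha}\Delta^\alpha$ is exact by (S2). Applying it to the filtered bimodule of Theorem~\ref{thm:smooth} and using (S3), we see that $\I_{\alpha+1}/\I_\alpha$ is a summand of a bimodule filtered as in (A2). Hence (A2) holds for $\C$, and $\Phi(\LL)\pitchfork\Psi(\R)$ by Lemma~\ref{lem:lifting}(i).

Let $(\Phi_\alpha,\Psi_\alpha)$ be the weak factorization system in $\M^{\Lambda_\alpha}$ given by Theorem~\ref{thm:smooth}. Write $c=c_\alpha$. For $X\in\M^\C$, the latching and matching objects
\[
L_\alpha X=\I_\alpha(-,c)\otimes_\C X,\qquad M_\alpha X=\hom_\C(\I_\alpha(c,-),X)
\]
lie in $\M^{\Lambda_\alpha}$ by (S1). By Lemma~\ref{lem:ideal} they are the values at $c$ of the left and right Kan extensions of $X|_{\C_{<\alpha}}$, so they depend only on this restriction.

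Let $\iota_\alpha\colon\I_\alpha(-,c)\to\C(-,c)$ be the inclusion. If $m$ presents $N'\in\Y_{T_\alpha}$, then $m\pp_{\Lambda_\alpha}\iota_\alpha$ presents $N'\otimes_{\Lambda_\alpha}\Delta^\alpha$, by (S2). By associativity, $f\colon X\to Y$ is therefore in $\Phi(\LL)$ if and only if
\[
\iota_\alpha\pp_\C f\colon X(c)\amalg_{L_\alpha X}L_\alpha Y\longrightarrow Y(c)
\]
is in $\Phi_\alpha$ for all $\alpha$. Dually, $f$ is in $\Psi(\R)$ if and only if $X(c)\to Y(c)\times_{M_\alpha Y}M_\alpha X$ is in $\Psi_\alpha$ for all $\alpha$.

By (S1) and Lemma~\ref{lem:ideal},
\[
\C(c,c)=\Lambda_\alpha\oplus\bigl(\C(-,c)\otimes_{\C_{<\alpha}}\C(c,-)\bigr).
\]
So $\C_{<\alpha+1}$ is generated by $\C_{<\alpha}$, $\Lambda_\alpha$ and the bimodules of morphisms to and from $c$, subject only to the rule for composites $d\to c\to d'$ with $d,d'\in\C_{<\alpha}$. Thus an extension of a functor $Z$ from $\C_{<\alpha}$ to $\C_{<\alpha+1}$ is the same as a factorization $L_\alpha Z\to Z(c)\to M_\alpha Z$ of the canonical morphism in $\M^{\Lambda_\alpha}$. An extension of a natural transformation is a morphism in $\M^{\Lambda_\alpha}$ compatible with these factorizations; cf.~\cite{Shul} and \cite[\S5]{DS}.

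We now factor $f\colon X\to Y$ by recursion on $\alpha$. Given a factorization $X\to Z\to Y$ over $\C_{<\alpha}$, factor the induced morphism
\[
X(c)\amalg_{L_\alpha X}L_\alpha Z\longrightarrow Y(c)\times_{M_\alpha Y}M_\alpha Z
\]
with respect to $(\Phi_\alpha,\Psi_\alpha)$, and call the middle object $Z(c)$. This extends the factorization to $\C_{<\alpha+1}$. At limit ordinals we take the union. In the end $X\to Z$ is in $\Phi(\LL)$ and $Z\to Y$ is in $\Psi(\R)$. Both classes are closed under retracts, so they form a weak factorization system.

In the abelian case, Lemma~\ref{lem:abelian} and \S\ref{cotorsion} show that $(\Phi(\A),\Psi(\B))$ is a complete cotorsion pair. Admissibility and heredity now follow from Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}
\label{rem:open}
We do not know whether every admissible pair lifts all weak factorization systems. By Theorem~\ref{thm:factorization}, what is missing in general is a fibrant replacement for cofibrant objects.
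\end{remark}

\section{The lifted model structure}
\label{sec:model}

\begin{theorem}
\label{thm:model}
Let $\C$ be smoothly stratified, with the pair \eqref{eq:pair}, and let $\M$ carry a model structure with cofibrations $\mathit{cof}$ and fibrations $\mathit{fib}$. Then $\M^\C$ has a model structure with cofibrations $\Phi(\mathit{cof})$, fibrations $\Psi(\mathit{fib})$ and objectwise weak equivalences.

If $\M$ is abelian and $(\A,\W,\B)$ is a Hovey triple, then $(\Phi(\A),\W^\C,\Psi(\B))$ is a Hovey triple, which is hereditary if $(\A,\W,\B)$ is.
\end{theorem}

\begin{proof}
Write $\mathit{tcof}$ and $\mathit{tfib}$ for the trivial cofibrations and trivial fibrations of $\M$. By Theorem~\ref{thm:stratified}, $(\Phi(\mathit{tcof}),\Psi(\mathit{fib}))$ and $(\Phi(\mathit{cof}),\Psi(\mathit{tfib}))$ are weak factorization systems. Morphisms in $\Phi(\mathit{tcof})$ or $\Psi(\mathit{tfib})$ are objectwise weak equivalences. We must prove the two converse inclusions.

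Let $f\in\Phi(\mathit{cof})$ be an objectwise weak equivalence. Let $\Z$ be the class of right modules such that $m\pp_\C f\in\mathit{tcof}$ for one, hence every, presentation $m$. It contains the projective modules, and by (P2) it is closed under filtrations and summands. Moreover, a module in $\Y$ lies in $\Z$ as soon as it has a presentation $m\colon K\to P$ with $K\in\Z$. Indeed, the weak equivalence $P\otimes_\C f$ is a pushout of the trivial cofibration $K\otimes_\C f$ followed by the cofibration $m\pp_\C f$, so the latter is trivial.

We show that $N'\otimes_{\Lambda_\alpha}\Delta^\alpha\in\Z$ for $N'\in\Y_{T_\alpha}$, by lexicographic induction on $\alpha$ and the projective dimension of $N'$. Take a minimal presentation $m\colon K'\to P'$ of $N'$. The source of the presentation $m\pp_{\Lambda_\alpha}\iota_\alpha$ is an extension of $K'\otimes_{\Lambda_\alpha}\Delta^\alpha$ by $P'\otimes_{\Lambda_\alpha}\I_\alpha(-,c_\alpha)$. The first module is zero or lies in $\Z$ by induction. The second is a summand of a sum of copies of $\I_\alpha(-,c_\alpha)$, which by (S2) and (S3) is filtered by summands of sums of modules $\Delta^\beta$ with $\beta<\alpha$. So it lies in $\Z$ as well. Hence $\Y\subseteq\Z$, which means that $f\in\Phi(\mathit{tcof})$.

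Let $g\in\Psi(\mathit{fib})$ be an objectwise weak equivalence, and write $g=pi$ with $i\in\Phi(\mathit{cof})$ and $p\in\Psi(\mathit{tfib})$. Then $i$ is an objectwise weak equivalence, so $i\in\Phi(\mathit{tcof})$ and $i\pitchfork g$. Thus $g$ is a retract of $p$, and $g\in\Psi(\mathit{tfib})$.

The assertion on Hovey triples follows from Lemma~\ref{lem:abelian} and Theorem~\ref{thm:stratified}.
\end{proof}

In view of Example~\ref{ex:Reedy}, Theorems~\ref{thm:criterion}, \ref{thm:stratified} and \ref{thm:model} contain \cite[Thms.~6.2 and 7.2]{DS}.

\section{Necessity of smoothness}
\label{sec:converse}

The \textit{projective} model structure on $\M^\Lambda$ is the one whose weak equivalences and fibrations are detected in $\M$. The \textit{injective} one is defined in the same way with cofibrations.

\begin{theorem}
\label{thm:converse}
The following are equivalent for a finite dimensional $k$--algebra $\Lambda$:
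\begin{itemize}
\item[(i)] $\Lambda$ has finite global dimension and $\Lambda/\rad\Lambda$ is separable.
\item[(ii)] $\Lambda$ has an admissible pair.
\item[(iii)] The projective model structure on $\M^\Lambda$ exists for every bicomplete $k$--linear model category $\M$.
\item[(iv)] The injective model structure on $\M^\Lambda$ exists for every such $\M$.
\item[(v)] For every complete hereditary cotorsion pair $(\A,\B)$ in a bicomplete $k$--linear abelian category, $({}^\perp(\B^\Lambda),\B^\Lambda)$ is a complete cotorsion pair.
\item[(vi)] For every such $(\A,\B)$, the pair $(\A^\Lambda,(\A^\Lambda)^\perp)$ is a complete cotorsion pair.
\end{itemize}
\end{theorem}

\subsection{Admissible pairs force smoothness}

\begin{proposition}
\label{prop:admissible-smooth}
A finite dimensional algebra with an admissible pair $(\X,\Y)$ is smooth.
\end{proposition}

\begin{proof}
We first show that $N'\otimes_\Lambda Q$ is acyclic for every $N'\in\Y$ and every acyclic complex $Q$ of projective left modules. Let $P\to N'$ be a projective resolution and $E$ the augmented complex. By Lemma~\ref{lem:syzygy}, $E\otimes_\Lambda N_\alpha$ is an acyclic complex of vector spaces, hence contractible. The terms of $E$ lie in $\overline\Y$, so $E\otimes_\Lambda D$ is filtered by the contractible complexes $(E\otimes_\Lambda N_\alpha)\otimes N'_\alpha$. As the terms of $Q$ are flat, the direct sum total complex $E\otimes_\Lambda D\otimes_\Lambda Q$ also has a filtration with contractible factors. Its summand $E\otimes_\Lambda Q$ is thus acyclic. The complex $P\otimes_\Lambda Q$ is acyclic too, being filtered by shifts of the complexes $P_n\otimes_\Lambda Q$. So $N'\otimes_\Lambda Q$ is acyclic. The symmetric statement holds for $\X$.

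Now let $Q$ be an acyclic complex of projective bimodules. Then $Q\otimes_\Lambda N_\alpha$ is an acyclic complex of projective left modules, and hence
\[
(N_\alpha\otimes N'_\alpha)\otimes_{\Lambda^e}Q\cong N'_\alpha\otimes_\Lambda Q\otimes_\Lambda N_\alpha
\]
is acyclic. By (A2), so is $\Lambda\otimes_{\Lambda^e}Q$.

Let $P$ be a projective resolution of $S=\Lambda^e/\rad\Lambda^e$, and let $P^{n}$ be its shift with $P_n$ in degree $0$. The map $\bigoplus_{n\ge0}P^{n}\to\prod_{n\ge0}P^{n}$ is a quasi-isomorphism. Both complexes have projective terms, since $\Lambda^e$ is finite dimensional. We apply the previous paragraph to the cone. The functor $\Lambda\otimes_{\Lambda^e}-$ commutes with products, so in degree $0$ we find that
\[
\bigoplus_{n\ge0}\Tor_n^{\Lambda^e}(\Lambda,S)\longrightarrow\prod_{n\ge0}\Tor_n^{\Lambda^e}(\Lambda,S)
\]
is bijective. Hence almost all of these groups vanish, and $\Lambda$ is smooth.
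\end{proof}

\subsection{A category without injective liftings}

Let $\bar k$ be an algebraic closure of $k$. In this subsection, vector spaces and duals are taken over $\bar k$. The functor $FV=(V^{(\mathbb N)})^{**}$ is $\bar k$--linear and exact, and
\begin{equation}
\label{eq:growth}
\dim FV>\max(\dim V,\aleph_0)\qquad\text{for all }V\ne0.
\end{equation}
Let $\M_F$ be the trivial extension of the category of vector spaces by $F$ \cite{FGR}. Its objects are the pairs $(V,\varphi\colon FV\to V)$ with $\varphi\circ F\varphi=0$, and its morphisms are the linear maps commuting with $\varphi$. Limits and cokernels are computed on the underlying spaces, so $\M_F$ is complete and abelian.

The forgetful functor has the exact left adjoint $\Fr V=V\oplus FV$, with structure map $FV\oplus FFV\to V\oplus FV$ given by $(x,y)\mapsto(0,x)$. The objects $\Fr V$ are projective and have coproducts, and every object is the cokernel of a morphism between two of them. Hence $\M_F$ is cocomplete and has enough projectives. If $\mathcal P$ denotes the class of projective objects, then $(\mathcal P,\M_F)$ is a complete hereditary cotorsion pair and $(\mathcal P,\M_F,\M_F)$ is a hereditary Hovey triple.

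For an object $(P,\varphi)$ put $V=\coker\varphi$. The map $\varphi$ factors through $FP\to FV$, which gives a natural sequence of vector spaces
\begin{equation}
\label{eq:projective}
0\longrightarrow FV\longrightarrow P\longrightarrow V\longrightarrow0.
\end{equation}
It is exact for the objects in the image of $\Fr$, and hence for all $P\in\mathcal P$.

\begin{proposition}
\label{prop:counterexample}
If a finite dimensional $k$--algebra $\Lambda$ is not smooth, then some $S\in\M_F^\Lambda$ admits no morphism $g\colon P\to S$ with $P\in\mathcal P^\Lambda$ and $\Mono(\mathcal P^\Lambda)\pitchfork g$.
\end{proposition}

\begin{proof}
The algebra $\Gamma=\Lambda\otimes_k\bar k$ has infinite global dimension, and $\M_F^\Lambda=\M_F^\Gamma$. Take $S=\Gamma/\rad\Gamma$ with $\varphi=0$, and suppose that $g$ exists. For each monomorphism $j$ of $\Gamma$--modules we have $\Fr j\in\Mono(\mathcal P^\Lambda)$. By adjunction, the map of $\Gamma$--modules underlying $g$ lifts against all monomorphisms. So it is surjective and its kernel is an injective module.

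Put $H^i=\Ext^i_\Gamma(S,-)$. Then $H^i(P)\cong H^i(S)$ for $i\ge1$, and these spaces are finite dimensional. By naturality, \eqref{eq:projective} is an exact sequence of $\Gamma$--modules. Moreover $H^i(FV)\cong FH^i(V)$, because $F$ is exact and linear and $S$ has a resolution by finitely generated free modules. We obtain exact sequences
\[
H^i(V)\longrightarrow FH^{i+1}(V)\longrightarrow H^{i+1}(S)\qquad(i\ge0).
\]
Write $h_i=\dim H^i(V)$. If $h_{i+1}\ne0$, then the middle term is infinite dimensional, and \eqref{eq:growth} gives
\[
h_i\ge\dim FH^{i+1}(V)>h_{i+1}.
\]
There is no infinite strictly decreasing sequence of cardinals, so $h_i=0$ for all large $i$. By \eqref{eq:projective}, $\Ext^i_\Gamma(S,S)\cong H^i(P)=0$ for all large $i$. This contradicts the infinite global dimension of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Condition (i) says that $\Lambda$ is smooth. It implies the other conditions by Theorems~\ref{thm:stratified} and \ref{thm:model} and Remark~\ref{rem:proj-inj}. The implication (ii)$\Rightarrow$(i) is Proposition~\ref{prop:admissible-smooth}.

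Suppose that $\Lambda$ is not smooth, and take $S$ as in Proposition~\ref{prop:counterexample}. A cofibrant replacement of $S$ in the injective model structure would be a morphism $g$ of the excluded kind. So would an epimorphism onto $S$ with source in $\mathcal P^\Lambda$ and kernel in $(\mathcal P^\Lambda)^\perp$. Thus (iv) and (vi) fail for $\M_F$. Applying this to $\Lambda\op$ shows that (iii) and (v) fail for $\M_F\op$.
\end{proof}

\begin{corollary}
Let $\mathcal J$ be a category with finitely many morphisms. If its category algebra over $k$ is smooth, then $\M^{\mathcal J}$ has projective and injective model structures for every bicomplete $k$--linear model category $\M$. Otherwise it has neither for the hereditary abelian model category $\M=\M_F\times\M_F\op$. For a finite group, the first case occurs exactly when its order is invertible in $k$.
\end{corollary}

\begin{proof}
Let $\Lambda$ be the category algebra. The functor $X\mapsto\bigoplus_jX(j)$ is an equivalence $\M^{\mathcal J}\simeq\M^\Lambda$ that respects the objectwise classes of morphisms. Apply Theorem~\ref{thm:converse} and its proof. A group algebra is self-injective, so it has finite global dimension only if it is semisimple, and in that case it is separable.
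\end{proof}

\end{document}
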